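\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\fvs}{\mathsf{fvs}}
\newcommand{\cw}{\mathsf{cw}}
\newcommand{\lcw}{\mathsf{lcw}}
\newcommand{\IN}{\mathrm{in}}
\newcommand{\OUT}{\mathrm{out}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sq}{sq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Optimal Exponents for Safe Set on Graphs of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A safe set of a graph $G$ is a non-empty vertex set $S$ such that every component of $G[S]$ is at least as large as each adjacent component of $G-S$. Belmonte et al.\ proved that \textsc{Safe Set} and \textsc{Connected Safe Set} are W[2]-hard parameterized by the pathwidth $\pw$ and have no $n^{o(\pw)}$-time algorithm under the ETH. We determine the exponent up to an additive constant. Assuming the SETH, the optimal running times for the two problems are, respectively,
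(1)~$n^{2w\pm O(1)}$ and $n^{w\pm O(1)}$ when $w$ is the pathwidth, the treewidth or the feedback vertex set number,
(2)~$n^{w\pm O(1)}$ and $n^{w/2\pm O(1)}$ when $w$ is the treedepth, and
(3)~$n^{4w\pm O(1)}$ and $n^{w\pm O(1)}$ when $w$ is the clique-width and an expression is given.
The lower bounds hold for each fixed $w$. We also show that both problems are (4)~XNLP-complete for pathwidth and XALP-complete for treewidth, and (5)~W[2]-hard for treedepth plus feedback vertex set number.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices. We identify the components of a graph with their vertex sets, and call two disjoint vertex sets \emph{adjacent} if some edge joins them. A non-empty set $S\subseteq V(G)$ is \emph{safe} if $|C|\ge|D|$ whenever a component $C$ of $G[S]$ is adjacent to a component $D$ of $G-S$. The problem \textsc{Safe Set} (SS) asks for a small safe set, and \textsc{Connected Safe Set} (CSS) asks for a small one that induces a connected subgraph. Both were introduced by Fujita, MacGillivray and Sakuma~\cite{FMS}, and their optima serve as measures of the vulnerability of a network.

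The main theorem of Belmonte, Hanaka, Katsikarelis, Lampis, Ono and Otachi~\cite{BHKLOO} states that SS and CSS are W[2]-hard parameterized by pathwidth, and that the Exponential Time Hypothesis (ETH) excludes running time $n^{o(\pw)}$. Thus the exponent of the known $n^{O(\tw)}$-time algorithms~\cite{Agueda} has the right order of growth. In this paper we find the exponent itself, for pathwidth and for five related parameters. It turns out to depend both on the parameter and on the connectivity requirement.

\subsection*{Our results}

Let $\alpha$ be the coefficient that Table~\ref{tab:alpha} assigns to a problem and a parameter. There is an absolute constant $c$ for which we prove the following.
\begin{enumerate}
\item Unless the Strong Exponential Time Hypothesis (SETH) fails, there is no $w\ge c$ for which the problem can be solved in time $O(n^{\alpha w-c})$ on graphs whose parameter is at most $w$ (Theorem~\ref{thm:lower}).
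\item The problem can be solved in time $f(w)\,n^{\alpha w+c}$ on such graphs, for a computable function $f$ (Corollary~\ref{cor:upper}). For the two kinds of clique-width, a $w$-expression must be given.
\item SS and CSS are XNLP-complete parameterized by pathwidth, hence W[$t$]-hard for all $t$, and XALP-complete parameterized by treewidth (Theorem~\ref{thm:xnlp}).
\item The W[2]-hardness and the ETH bound of~\cite{BHKLOO} hold already for the parameter $\td+\fvs$ (Corollary~\ref{cor:w2}).
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & $\td$ & $\fvs$, $\pw$, $\tw$ & $\lcw$, $\cw$\\
\midrule
\textsc{Connected Safe Set} & $1/2$ & $1$ & $1$\\
\textsc{Safe Set} & $1$ & $2$ & $4$\\
\bottomrule
\end{tabular}
\caption{The coefficient $\alpha$ of the optimal exponent for treedepth, feedback vertex set number, pathwidth, treewidth, linear clique-width and clique-width.}
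\label{tab:alpha}
\end{table}

The table has a simple explanation. For a component that crosses a separator, an algorithm for CSS remembers only how large the component is so far. An algorithm for SS also remembers how large it will be in the end. A clique-width label can carry two components at once, one inside $S$ and one outside, which doubles the exponent of SS again. Finally, bounded treedepth forces the optimum to be $O(\sqrt n)$, which halves both exponents.

The main work is to show that none of this information can be saved, and the reduction of~\cite{BHKLOO} is not suited to this. Its graphs have a universal vertex, so their small safe sets are connected and, for bounded pathwidth, have size $O(\sqrt n)$. For the coefficient $2$ we use instances whose optimal solutions are disconnected and have size $n^{1-o(1)}$, and in which the final and the partial sizes of the components encode independent data.

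\subsection*{Previous work}

Both problems are NP-complete~\cite{FMS}. \'Agueda et al.~\cite{Agueda} gave the XP algorithms for treewidth and proved fixed-parameter tractability in the solution size. Besides their hardness theorem, Belmonte et al.~\cite{BHKLOO} gave an algorithm for clique-width whose exponent is exponential in the number of labels. Our second result makes this exponent linear. We are not aware of later improvements to these bounds on the exponent.

More is known for the related problem of computing the vertex integrity. Gima et al.~\cite{Gima} showed that it is W[2]-hard for pathwidth and in XP for clique-width. Hanaka et al.~\cite{HLVY} showed that it is W[1]-hard for $\td+\fvs$ and has no $f(\td)n^{o(\td)}$-time algorithm under the ETH. Bodlaender, Hanaka and Otachi~\cite{BHO} recently proved that its version with unary weights is XNLP-complete for pathwidth and XALP-complete for treewidth; our third result is the analogue for safe sets. These works do not determine the constant in the exponent.

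We borrow several tools. Forcing vertices by pendant leaves is used in~\cite{BHKLOO}, and weights that choose between two connectors appear in the reductions for vertex integrity~\cite{Gima,BHO}. To keep copies of a variable consistent we use the convexity argument behind Behrend's average-free sets~\cite{Behrend}. Abboud et al.~\cite{ABHS} used these sets for the same purpose in their SETH lower bound for \textsc{Subset Sum}; see also~\cite{BDW}. Our algorithms use fast convolution at join nodes (see~\cite{Rooij}) and the idea of live labels, familiar from connectivity problems on clique-width (see~\cite{HK}).

\section{Definitions and Preliminaries}

An instance of SS is a graph $G$ with an integer $k$, and the question is whether $G$ has a safe set with at most $k$ vertices. In CSS this set must also be connected. We write $[r]=\{1,\dots,r\}$. To \emph{give $j$ leaves} to a vertex means to attach $j$ new pendant vertices to it. The letter $f$ stands for a computable function, and the constants in $O(\cdot)$ are absolute unless we say otherwise.

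The SETH~\cite{IP} asserts that for every $\delta>0$ there is a $q$ such that $q$-SAT on $N$ variables cannot be solved in time $O(2^{(1-\delta)N})$. See~\cite{Cygan} for background on parameterized complexity and tree decompositions.

\subsection*{Graph parameters}

The treedepth $\td(G)$ is the least number of levels of a rooted forest on $V(G)$ in which the ends of each edge of $G$ are an ancestor and a descendant. The feedback vertex set number $\fvs(G)$ is the least number of vertices whose deletion leaves a forest. We have $\tw\le\pw\le\td-1$ and $\tw\le\fvs+1$. A tree decomposition of minimum width can be found in time $f(\tw)\,n$~\cite{Bodlaender}.

A \emph{$w$-expression} is a rooted tree of operations that builds a graph with vertex labels from $[w]$. The operations create a labeled vertex, take the disjoint union of two graphs, turn all labels $i$ into $j$, or join all vertices labeled $i$ to all vertices labeled $j\ne i$. The expression is \emph{linear} if one operand of each union is a single vertex. The clique-width $\cw(G)$ and the linear clique-width $\lcw(G)$ are the least $w$ for which $G$ has a $w$-expression and a linear $w$-expression, respectively. As usual, expressions are assumed to have polynomial size.

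\subsection*{Some observations}

A minimum safe set, connected or not, lies within one component of $G$, and the safe sets of a component are safe in $G$. Our algorithms may therefore assume that $G$ is connected.

\begin{observation}\label{obs:force}
Let $G$ be connected and let $S$ be a safe set with $|S|\le k$. Then every component of $G-S$ has at most $k$ vertices, and $S$ contains every vertex of degree at least $2k$.
\end{observation}
\begin{proof}
Each component of $G-S$ is adjacent to some component of $G[S]$. A vertex of degree at least $2k$ outside $S$ would have at least $k$ neighbors in its own component.
\end{proof}

\begin{observation}\label{obs:td}
A connected graph with $\td(G)\le w$ has a connected safe set with at most $w2^w\sqrt n$ vertices.
\end{observation}
\begin{proof}
Take a rooted tree that witnesses the treedepth. Let $Z$ consist of the root and all vertices whose subtree has more than $\sqrt n$ vertices. Each level contains at most $\sqrt n$ vertices of $Z$. Each component of $G-Z$ lies in the subtree of one of its own vertices, so it has at most $\sqrt n$ vertices. Paths in $G$ have fewer than $2^w$ vertices. Join each vertex of $Z$ to the root by a path of $G$ and, if necessary, extend the union to a connected set of $\lceil\sqrt n\,\rceil$ vertices. The resulting set is safe.
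\end{proof}

\section{Encoding linear comparisons by safe sets}\label{sec:encode}

All our hardness results pass through one intermediate problem. A \emph{form} is an affine function of $0/1$ variables with integer coefficients. A \emph{system} consists of variables, a list of forms that are each colored \emph{red} or \emph{blue}, and a set of \emph{comparisons} $B\le R$ with $B$ blue and $R$ red. We require that one of the red forms is the constant $0$ and that every form takes part in a comparison. The system is \emph{plain} if $0$ is its only red form. A \emph{solution} is an assignment that satisfies all comparisons.

The \emph{structure graph} $I$ of the system has the variables and the forms as vertices. It has an edge for each comparison. It also has an edge $o=\{z,F\}$, called an \emph{occurrence}, whenever the variable $z$ has a coefficient $\gamma_o\ne0$ in the form $F$. The \emph{size} of the system is $s=|V(I)|+|E(I)|\ge3$. Its \emph{magnitude} is the least integer $m\ge s$ that bounds, for every form, the sum of the absolute values of the coefficients, including the constant term.

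For an occurrence $o$, write $z_o$ for its variable. The \emph{favorable value} $b_o\in\{0,1\}$ is the value of $z_o$ that makes the form larger if it is red, and smaller if it is blue. Writing $F_{\min}$ for the minimum of $F$, we have for red $R$ and blue $B$
\begin{equation}\label{eq:forms}
R=R_{\min}+\sum_{o\text{ at }R:\ z_o=b_o}|\gamma_o|,
\qquad
B=B_{\min}+\sum_{o\text{ at }B:\ z_o\ne b_o}|\gamma_o|.
\end{equation}

We will build an instance $(G,k)$ in which each red form becomes a component of $G[S]$ and each blue form a component of $G-S$. The size of the component will record the value of the form. The delicate point is to force large connected pieces into $S$ without spending $2k$ leaves on each of their vertices. We do this with a long pendant path, which makes it too expensive for the end of a piece to stay disconnected from the rest of $S$. The integer $k$ is fixed in the course of the construction.

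\paragraph{Weight gadget:}
Let $1\le a\le 2m$. A \emph{gadget of weight $a$} is a tree $W$ with a distinguished subtree on $a$ vertices, its \emph{core}. One core vertex is the \emph{gate}, and no other vertex will have neighbors outside $W$. There are two versions.
\begin{itemize}
\item In the \emph{thin} gadget, the core is a path from the gate to a vertex $e$. We give $2k$ leaves to $e$ and attach to $e$ a pendant path $P$ with $5m$ new vertices.
\item In the \emph{flat} gadget, the core is a star centered at the gate. We give $2k$ leaves to every core vertex, and join the gate to the centers of $k+1$ new stars with $5m$ vertices each.
\end{itemize}
In both versions, deleting the core leaves components with at most $5m$ vertices.

\begin{lemma}\label{lem:gadget}
Let $W$ be a gadget of weight $a$ in a connected graph $G$. Let $S$ be a safe set with $|S|\le k$ and $|S\cap W|\le a+1$. Then $S$ contains the core of $W$ and a neighbor of the gate outside $W$.
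\end{lemma}
\begin{proof}
Let $W$ be thin. By Observation~\ref{obs:force}, $e$ lies in a component $C$ of $G[S]$. Suppose that $C\subseteq W$. Each maximal subpath of $P$ that avoids $S$ is a component of $G-S$. It is no larger than the component of $G[S]$ that precedes it when we walk away from $e$. These preceding components are distinct and lie in $W$, since each is $C$ or a subpath of $P$. Hence $|P\setminus S|\le|S\cap W|$, and $5m=|P|\le2(a+1)\le4m+2$. This contradicts $m\ge3$. So $C$ leaves $W$ through the gate, and contains the core on its way.

Let $W$ be flat. The core lies in $S$ by Observation~\ref{obs:force}. One of the $k+1$ stars avoids $S$, so the component of the gate has at least $5m>a+1$ vertices. Thus it is not contained in $W$.
\end{proof}

To \emph{link} two vertices with weight $a$ means to add a new gadget of weight $a$ and join its gate to both of them.

\paragraph{Construction:}
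We use thin gadgets throughout or flat gadgets throughout, and call $G$ \emph{thin} or \emph{flat} accordingly. If the system is plain, we first delete the form $0$ from $I$; the component of the hub will play its role.
\begin{itemize}
\item Create a \emph{hub} $h$ and join it to the gates of five new gadgets of weight $2m$.
\item For each form $F$, create a star with center $\hat F$. Its other vertices are called \emph{ports}: there is one for each edge of $I$ at $F$, and one \emph{spare} port. The star has at most $m$ vertices. For each comparison in $I$, join its two ports by an edge.
\item For each variable $z$, create vertices $z^0,z^1$, join both to $h$, and link them with weight $1$.
\item For each occurrence $o=\{z,F\}$, create vertices $p_o,q_o$. Join $p_o$ to the port of $o$, join $q_o$ to $h$, and link $q_o$ and $z^{b_o}$ with weight $1$.
\begin{itemize}
\item If $F$ is red, link $p_o$ and $q_o$ with weight $2|\gamma_o|-1$.
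\item If $F$ is blue, link $p_o$ and $q_o$ with weight $1$, join $p_o$ to $h$, and give $2|\gamma_o|-1$ leaves to $p_o$.
\end{itemize}
We call the sets $\{z^0,z^1\}$ and $\{p_o,q_o\}$ \emph{pairs}.
\item For each red form $R$, join the spare port to the gates of at most five new gadgets, whose cores together with the star have exactly $8m+2R_{\min}$ vertices. This is possible because the number lies between $6m$ and $10m$.
\item Let $k$ be the number of pairs plus the number of vertices in $\{h\}$, the red stars and the cores. This number does not depend on the remaining parts of the gadgets, and $10m\le k=O(sm)$. Give $2k$ leaves to $h$ and to every vertex of a red star.
\item Put $\beta=k$ if the system is plain, and $\beta=8m$ otherwise. For each blue form $B$, join the spare port to $h$. Give it so many leaves that they and the star together have exactly $\beta+2B_{\min}$ vertices.
\end{itemize}
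The graph $G$ is connected, since every blue star is adjacent to $h$ and every red star is adjacent to a blue one.

Call a set $S$ \emph{canonical} if it consists of $h$, the red stars, the cores and exactly one vertex of each pair, and if for every occurrence $o=\{z,F\}$ it contains $q_o$ or $z^{b_o}$. Canonical sets have exactly $k$ vertices.

\begin{lemma}\label{lem:canonical}
Every safe set $S$ of $G$ with $|S|\le k$ is canonical.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:force}, $S$ contains $h$ and the red stars. By Lemma~\ref{lem:gadget}, it contains at least $a$ vertices of each gadget of weight $a$. If that gadget links a pair, the lemma also shows that $S$ contains at least $a+1$ vertices of the gadget and the pair together. Group each pair with the gadget that links it. We obtain lower bounds on disjoint vertex sets, and their sum is $k$. So all of them hold with equality and $S$ has no other vertices. Now Lemma~\ref{lem:gadget} applies to every gadget. It shows that $S$ contains each core and at least one of any two linked vertices, and the claim follows.
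\end{proof}

Let $S$ be canonical. For a red form $R$, let $C_R$ be the component of $G[S]$ that contains its star; in the plain case put $C_0=S$. For a blue form $B$, let $D_B$ be the component of $G-S$ that contains its star.

\begin{lemma}\label{lem:components}
A canonical set $S$ is safe if and only if $|D_B|\le|C_R|$ for every comparison $B\le R$. Moreover,
\begin{equation}\label{eq:sizes}
\begin{aligned}
|C_R|&=\beta+2R_{\min}+2\sum_{o\text{ at }R:\ p_o\in S}|\gamma_o|,\\
|D_B|&=\beta+2B_{\min}+2\sum_{o\text{ at }B:\ p_o\notin S}|\gamma_o|.
\end{aligned}
\end{equation}
If the system is plain, then $S$ is connected.
\end{lemma}
\begin{proof}
Consider a red form $R$ that has a star. The component $C_R$ consists of the star, the cores attached to its spare port and, for each occurrence $o$ at $R$ with $p_o\in S$, the vertex $p_o$ and the core that links it to $q_o\notin S$. Each such occurrence contributes $2|\gamma_o|$ vertices. Every other vertex of $S$ lies in the component $C_h$ of the hub: it is $h$, a neighbor of $h$, or in a core attached to $h$ or to a neighbor of $h$ in $S$. In the plain case this gives $C_h=S$ and $|C_0|=k=\beta$. In all cases $|C_h|\ge10m$, and every component of $G[S]$ has at least $6m$ vertices.

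The component $D_B$ consists of the star of $B$, the leaves of its spare port and, for each occurrence $o$ at $B$ with $p_o\notin S$, the vertex $p_o$ with its leaves. This proves~\eqref{eq:sizes}. The components of $G[S]$ adjacent to $D_B$ are $C_h$ and the sets $C_R$ for which $B\le R$ is a comparison. In the plain case $C_h=C_0$, and otherwise $|D_B|\le8m+2m\le|C_h|$.

Every other component of $G-S$ is a single vertex or lies inside a gadget. It has at most $5m$ vertices, so it cannot violate safety.
\end{proof}

\begin{lemma}\label{lem:equiv}
The system has a solution if and only if $G$ has a safe set with at most $k$ vertices. If the system is plain, every such set is connected.
\end{lemma}
\begin{proof}
Given a solution, choose $z^b$ if $z$ has value $b$. Choose $p_o$ if $z_o$ has its favorable value, and $q_o$ otherwise. These choices define a canonical set. By~\eqref{eq:forms} and~\eqref{eq:sizes}, it satisfies $|C_R|=\beta+2R$ and $|D_B|=\beta+2B$. Hence it is safe.

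Conversely, let $S$ be a safe set with $|S|\le k$, which is canonical by Lemma~\ref{lem:canonical}. Give $z$ the value $b$ for which $z^b\in S$. If $p_o\in S$, then $q_o\notin S$, and so $z_o=b_o$. Comparing~\eqref{eq:forms} with~\eqref{eq:sizes}, we obtain
\[
\beta+2B\le|D_B|\le|C_R|\le\beta+2R
\]
for every comparison $B\le R$. The last statement follows from Lemma~\ref{lem:components}.
\end{proof}

Call a set $X$ of forms a \emph{modulator} if $I-X$ is a forest whose trees have radius at most $3$.

\begin{lemma}\label{lem:width}
The thin graph has $O(s^2m)$ vertices and the flat graph has $O(s^2m^2)$ vertices. Both can be built in time $m^{O(1)}$. Furthermore:
\begin{enumerate}
\item The thin graph has pathwidth $O(\pw(I))$ and treewidth $O(\tw(I))$.
\item Let $X$ be a modulator, and let $Y$ consist of $h$ and the centers of the forms in $X$. Then $G-Y$ is a forest. It has pathwidth $O(1)$ if $G$ is thin, and treedepth $O(1)$ if $G$ is flat.
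\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $k=O(sm)$. In the thin graph there are $O(s)$ gadgets, each with $O(k)$ vertices. In the flat graph the cores have at most $k$ vertices in total, so the gadgets have $O(k^2+skm)$ vertices in total. Outside the gadgets there are $O(s)$ vertices with $O(k)$ leaves each. This gives the size bounds.

The graph $G-h$ arises from $I$ (without $0$ in the plain case) in two steps. In the first step, each variable $z$ becomes the path formed by $z^0$, a gate and $z^1$. Each form becomes its center, with a pendant spare port that carries at most five gates. Each edge of $I$ becomes a path of bounded length. The five gates at $h$ and the leaves of $h$ are added as isolated vertices. In the second step, we attach all other leaves and hang the rest of each gadget from its gate.

Given a path or tree decomposition of $I$, replace each vertex in a bag by the boundedly many vertices it has become. For each edge of $I$, duplicate a bag containing both ends and add the new path to the copy. Thus the first step multiplies the width by at most a constant. It also turns a forest of bounded radius into a forest of bounded radius.

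The second step creates no cycles. A thin gadget is a caterpillar, so a decomposition of it of width $1$ can be run through in copies of a bag containing the gate. Leaves are treated likewise, and the width grows by $O(1)$. A flat gadget has radius $2$, so in the flat case the radius grows by $O(1)$. Both claims follow, as a forest of bounded radius has bounded treedepth and pathwidth.
\end{proof}

For clique-width we can do better, by letting one label carry a red and a blue form.

\begin{lemma}\label{lem:twins}
Let $X$ be a modulator, and let $B_i\le R_i$, $i\in[t]$, be comparisons on $2t\ge0$ distinct forms of $X\setminus\{0\}$. We can add edges to the thin graph so that Lemma~\ref{lem:equiv} remains true and the new graph has a linear expression with $|X|-t+O(1)$ labels.
\end{lemma}
\begin{proof}
For each $i$, join $\hat B_i$ to all ports of $R_i$, and $\hat R_i$ to all ports of $B_i$. The proof of Lemma~\ref{lem:canonical} is unaffected. For a canonical set, each new edge joins $C_{R_i}$ to $D_{B_i}$, and these components were already adjacent. So Lemmas~\ref{lem:components} and~\ref{lem:equiv} remain true.

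Now $\hat B_i$ and $\hat R_i$ have the same neighbors, except for the leaves of $\hat R_i$. Start the expression by creating each $\hat R_i$ with label $i$ and attaching its leaves, which are moved to a garbage label. Then create each $\hat B_i$ with label $i$. By Lemma~\ref{lem:width}, the remaining vertices induce a graph with a path decomposition of width $|X|-2t+O(1)$. Introduce them in the order of this decomposition. A vertex keeps a private label while it is in the current bag, and then moves to the garbage label. When it is introduced, join it to its neighbors in the bag and to the appropriate labels in $[t]$. In total we use $t+(|X|-2t)+O(1)$ labels.
\end{proof}

\section{Lower bounds on the exponent}\label{sec:lower}

We now encode formulas in systems with a small modulator. A \emph{mixed formula} with parameters $r,g,d\ge1$ and $\ell\ge0$ has, for each $i\in[r]$,
\begin{itemize}
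\item \emph{digits} $y_{i,j}\in\{0,\dots,d-1\}$ for $0\le j<g$, and
\item a \emph{block} of Boolean variables $x_{i,j}$ for $0\le j<\ell$.
\end{itemize}
The formula is a conjunction of clauses, and a clause is a non-empty disjunction of \emph{atoms}. An atom is a literal on some $x_{i,j}$ or a statement $y_{i,j}\in A$ with $A\subseteq\{0,\dots,d-1\}$. Different appearances of an atom count as different atoms, and $\lambda\ge1$ denotes the number of atoms.

Every atom will receive a private copy of the data it reads, and a single form $V_i$ will keep all copies with index $i$ consistent. It does two jobs at once. Its \emph{value} is the $i$th block, which the copies read through comparisons. The \emph{way in which this value is summed} certifies that the copies of the digits agree. This double use is the source of the coefficient~$2$.

\begin{lemma}\label{lem:system}
Put $L=\lambda+r+g+d+\ell$. From a mixed formula we can construct, in time $L^{O(1)}$, a system that has a solution if and only if the formula is satisfiable. It satisfies
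\[
s\le L^{O(1)},\qquad m\le L^{O(1)}\bigl((\lambda d)^g+2^\ell\bigr),
\]
and has a modulator $X$ with $r+4$ forms. If $\ell=0$, the system is plain. If $\ell>0$, it has $\lfloor r/2\rfloor$ comparisons on distinct forms of $X\setminus\{0\}$.
\end{lemma}
\begin{proof}
Whenever we impose $F\le0$, we add $F$ as a blue form and compare it with the red form $0$.

\smallskip\noindent\emph{Copies of digits.}
Each digit $y_{i,j}$ has a \emph{master} copy $u_{i,j}$ and one further copy for each atom on it. A copy $u$ has variables $e_{u,a}$ for $0\le a<d$. For each master copy $u$, impose $1-\sum_a e_{u,a}\le0$. For the copy $u$ of an atom $\kappa=(y_{i,j}\in A)$, add a variable $t_\kappa$ and impose
\[
t_\kappa-\sum_{a\in A}e_{u,a}\le0,\qquad 1-t_\kappa-\sum_{a\notin A}e_{u,a}\le0.
\]
Also impose $E\le0$, where $E=\sum_u\bigl(\sum_a e_{u,a}-1\bigr)$. Together these comparisons say that each copy has exactly one variable $e_{u,a}$ equal to $1$, and that $t_\kappa=1$ exactly when the chosen $a$ lies in $A$. Define
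\begin{gather*}
\val(u)=\sum_a a\,e_{u,a},\qquad \sq(u)=\sum_a a^2e_{u,a},\\
\delta_{i,j}=\sum_{u}\bigl(\val(u)-\val(u_{i,j})\bigr),\qquad
\Delta_i=\sum_{j=0}^{g-1}(\lambda d)^j\delta_{i,j},\\
Q=\sum_{i,j}\sum_{u}\bigl(\sq(u)-\sq(u_{i,j})\bigr),
\end{gather*}
where $u$ ranges over the copies of $y_{i,j}$. All these expressions are affine in the variables. Impose $Q\le0$.

\smallskip\noindent\emph{Copies of blocks.}
If $\ell=0$, put $V_i=\Delta_i$ and $U=-\sum_iV_i$, and impose $V_i\le0$ for all $i$ and $U\le0$.

If $\ell>0$, block $i$ has a master copy $v_i$ and one further copy for each atom on one of its variables. A copy $v$ of block $i$ has variables $x_{v,j}$ for $0\le j<\ell$ and a form
\[
P_v=\omega_i+\sum_j2^jx_{v,j},
\]
where $\omega_i=2^\ell$ for odd $i$ and $\omega_i=0$ for even $i$. Add the form $V_i=P_{v_i}+\Delta_i$. For each copy $v$ of block $i$, including the master, add one comparison:
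\begin{itemize}
\item if $i$ is odd, then $V_i$ is red, $P_v$ is blue, and we require $P_v\le V_i$;
\item if $i$ is even, then $V_i$ is blue, $P_v$ is red, and we require $V_i\le P_v$.
\end{itemize}
Impose $U\le0$, where
\[
U=\sum_{i=1}^r\ \sum_{v\text{ copy of block }i}(-1)^{i+1}(V_i-P_v).
\]
Add the comparisons $V_{2i}\le V_{2i-1}$ for $i\le r/2$. If an atom $\kappa$ is a literal on $x_{i,j}$ and $v$ is its copy, let $t_\kappa$ stand for $x_{v,j}$ or $1-x_{v,j}$, according to the sign of the literal.

\smallskip\noindent\emph{Clauses.}
For each clause, impose $1-\sum_\kappa t_\kappa\le0$, where $\kappa$ ranges over its atoms.

\smallskip\noindent\emph{Correctness.}
Given a satisfying assignment, let every copy take the value of its original, and let $t_\kappa$ be the truth value of $\kappa$. Then $E$, $Q$, $U$ and all $\Delta_i$ vanish. If $\ell>0$, then $V_i=P_v$ for all copies $v$ of block $i$, and $V_{2i}<2^\ell\le V_{2i-1}$. So we have a solution.

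Conversely, consider a solution. If $\ell=0$, then clearly $\Delta_i=0$ for all $i$. If $\ell>0$, every term of $U$ is non-negative and hence zero. So $P_v=V_i$ for all copies $v$ of block $i$. It follows that these copies agree and, taking $v=v_i$, that $\Delta_i=0$.

Since $|\delta_{i,j}|<\lambda d$, the equation $\Delta_i=0$ forces $\delta_{i,j}=0$ for all $j$: otherwise the first non-zero $\delta_{i,j}$ would be divisible by $\lambda d$. Using $\sq(u)=\val(u)^2$, we get
\[
\sum_{i,j}\sum_u\bigl(\val(u)-\val(u_{i,j})\bigr)^2
=Q-2\sum_{i,j}\val(u_{i,j})\,\delta_{i,j}=Q\le0.
\]
So all copies of each digit agree as well. Hence $t_\kappa$ is the truth value of $\kappa$ under the assignment given by the master copies, and this assignment satisfies every clause.

\smallskip\noindent\emph{Structure.}
The bounds on $s$ and $m$ can be read off the definitions. Let $X=\{0,E,Q,U,V_1,\dots,V_r\}$. In $I-X$, each master copy yields a star. The form of a clause is adjacent to one private variable for each of its atoms. That variable is adjacent to at most two further forms, which are private to the atom, and all other neighbors of these forms have degree $1$. Thus $X$ is a modulator.
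\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c$ with the following property. Take a problem and a parameter from Table~\ref{tab:alpha}, with coefficient $\alpha$, and fix an integer $w\ge c$. Unless the SETH is false, the problem cannot be solved in time $O(n^{\alpha w-c})$ on graphs whose parameter is at most $w$. This holds even if a decomposition, deletion set or expression witnessing the bound $w$ is given.
\end{theorem}
\begin{proof}
Fix $q$, and let $\varphi$ be a $q$-CNF formula on $N$ variables without repeated clauses. Let $r$ be a constant to be chosen below. In this proof, the estimates in $N$ may depend on $q$ and $r$. Put $\theta=1$ for CSS and $\theta=2$ for SS, and let
\[
b=\lceil\sqrt N\,\rceil,\qquad d=2^b,\qquad g=\Bigl\lceil\frac N{\theta rb}\Bigr\rceil,\qquad
\ell=\begin{cases}0&\text{for CSS,}\\ \lceil N/(2r)\rceil&\text{for SS.}\end{cases}
\]
Then $rgb+r\ell\ge N$. We can therefore distribute the variables of $\varphi$ over the binary positions of the digits and the variables of the blocks. Each literal becomes an atom, and we obtain a mixed formula with $\lambda\le q(2N)^q$ that is satisfiable exactly when $\varphi$ is. Since $\log_2(\lambda d)^g=N/(\theta r)+O(\sqrt N\log N)$, Lemma~\ref{lem:system} gives a system with
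\[
s\le2^{o(N)},\qquad m\le2^{N/(\theta r)+o(N)}.
\]
For CSS the system is plain. In both cases, Lemma~\ref{lem:equiv} yields an instance of our problem that is equivalent to $\varphi$. By Lemmas~\ref{lem:width} and~\ref{lem:twins}, there is an absolute integer constant $c_1$ for which the following choices keep the parameter at most $w$. We write $w'=w-c_1$.
\begin{center}
\begin{tabular}{llll}
\toprule
Case & Graph & $r$ & $\log_2n$ is at most\\
\midrule
$\td$ & flat & $w'$ & $2N/(\theta w')+o(N)$\\
$\fvs$, $\pw$, $\tw$ & thin & $w'$ & $N/(\theta w')+o(N)$\\
$\lcw$, $\cw$ for CSS & Lemma~\ref{lem:twins}, $t=0$ & $w'$ & $N/w'+o(N)$\\
$\lcw$, $\cw$ for SS & Lemma~\ref{lem:twins}, $t=w'$ & $2w'$ & $N/(4w')+o(N)$\\
\bottomrule
\end{tabular}
\end{center}
In every row, $n\le2^{N/(\alpha w')+o(N)}$. The proofs of the two lemmas also construct the witnesses for the parameter.

Choose $c\ge4c_1+1$ so large that, for $w\ge c$, the construction time $m^{O(1)}$ is at most $2^{N/2+o(N)}$. Then $\alpha w-c\le\alpha w'-1$. An algorithm as in the statement would decide $\varphi$ in time
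\[
2^{N/2+o(N)}+2^{(1-1/(\alpha w'))N+o(N)}.
\]
The saving in the exponent does not depend on $q$, which contradicts the SETH.
\end{proof}

\begin{corollary}\label{cor:w2}
SS and CSS are W[2]-hard parameterized by $\td+\fvs$. Unless the ETH is false, they cannot be solved in time $f(\td+\fvs)\,n^{o(\td+\fvs)}$.
\end{corollary}
\begin{proof}
\textsc{Dominating Set} with solution size $r$ on $d$-vertex graphs is W[2]-hard, and has no $f(r)d^{o(r)}$-time algorithm under the ETH (see~\cite{Cygan}). Let the vertices be $0,\dots,d-1$, and let $r\le d$. Take $g=1$, $\ell=0$, and a clause $\bigvee_{i\in[r]}(y_{i,0}\in N[v])$ for each vertex $v$ with closed neighborhood $N[v]$. This mixed formula is satisfiable exactly when there is a dominating set of size at most $r$. Lemma~\ref{lem:system} gives a plain system of magnitude $d^{O(1)}$. By Lemmas~\ref{lem:equiv} and~\ref{lem:width}, its flat graph is an equivalent instance of both problems, with $d^{O(1)}$ vertices and $\td+\fvs=O(r)$.
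\end{proof}

\section{Optimal XP algorithms for treewidth and clique-width}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Given a tree decomposition of width $w$, SS can be solved in time $f(w)k^{2w}n^{O(1)}$ and CSS in time $f(w)k^{w}n^{O(1)}$. Given a $w$-expression, SS can be solved in time $f(w)k^{4w}n^{O(1)}$ and CSS in time $f(w)k^{w}n^{O(1)}$.
\end{theorem}

\begin{corollary}\label{cor:upper}
For each problem and parameter in Table~\ref{tab:alpha}, the problem can be solved in time $f(w)n^{\alpha w+O(1)}$ on graphs whose parameter is at most $w$. For $\lcw$ and $\cw$ we assume that a $w$-expression is given.
\end{corollary}
\begin{proof}
We may assume $k\le n$. For treedepth we may assume $k\le w2^w\sqrt n$, since otherwise the answer is yes by Observation~\ref{obs:td}. For $\td$, $\fvs$ and $\pw$ the treewidth is at most $w+1$. Now apply Theorem~\ref{thm:upper}.
\end{proof}

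All four algorithms of Theorem~\ref{thm:upper} are instances of one dynamic program, which we describe first.

\subsection*{A labeling problem}

Let $H$ be a graph. Each vertex has at most $D$ \emph{states}, each of \emph{cost} $0$ or $1$. Each edge has a set of \emph{allowed} pairs of states. There are also one or two \emph{layers}. Layer $i$ has a \emph{capacity} $k_i$ and assigns to each state a \emph{weight} in $\{0,1\}$ and a \emph{demand}, which is a subset of $\{0,\dots,k_i\}$. It also declares some allowed pairs to be \emph{active}, and the two states of an active pair must have the same demand.

A choice of one state per vertex is \emph{feasible} if every edge receives an allowed pair and the following holds in each layer: the total weight of every component of the spanning subgraph of active edges belongs to the common demand of its vertices.

\begin{lemma}\label{lem:dp}
Given a tree decomposition of $H$ of width $w$, the set of total costs of feasible choices can be computed in time $f(w)\,M^w(M|V(H)|)^{O(1)}$, where $M=D\prod_i(k_i+1)$.
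\end{lemma}
\begin{proof}
Use a nice tree decomposition with an empty root bag, in which each edge is introduced once. A \emph{record} at a node consists of the states of the bag vertices and the total cost of the forgotten vertices. For each layer, it also contains the partition of the bag induced by the active edges introduced so far and, for each part, the total weight of the forgotten vertices in its component. We store the records of all partial choices in which the introduced edges receive allowed pairs and the components avoiding the bag meet their demands. Records with a weight above the capacity are discarded. There are at most $f(w)M^{w+1}(|V(H)|+1)$ records per node.

A newly introduced vertex forms a part of weight $0$. When an edge is introduced, we check that its pair is allowed. In each layer where it is active and joins two parts, we merge the parts and add their weights. When a vertex is forgotten, we add its cost to the total and its weight to its part. If it was the last vertex of that part, we check its demand.

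At a join node, fix the states of the bag and the partitions in the two children. The new partitions are the finest common coarsenings. In each child, first add up the weights within each new part, discarding records that exceed a capacity. The resulting vectors of weights and cost at the join node are the sums of one vector from each child. This sumset is a convolution of two arrays, and its index set has size at most $(2|V(H)|+1)\prod_i(2k_i+1)^{w+1}$. The fast Fourier transform computes it in time near-linear in this size. There are $f(w)D^{w+1}$ choices of states and partitions, which gives the claimed bound.
\end{proof}

\subsection*{Treewidth}

Let $G$ be connected and $k\le n$. A set $S$ gives each vertex a \emph{side}: ``in'' for the vertices of $S$ and ``out'' for the others. A vertex of $G$ costs $1$ if it is in, and $0$ otherwise. Take $H=G$.

For SS, a state consists of a side and a number $\tau\in[k]$. Adjacent vertices on the same side must have the same number. If they are on different sides, the number of the in-vertex must be at least that of the out-vertex. There is one layer, of capacity $k$. All weights are $1$, the demand is $\{\tau\}$, and an edge is active if its ends are on the same side. In a feasible choice, $\tau$ is the size of the component of the vertex in $G[S]$ or $G-S$. By Observation~\ref{obs:force}, the feasible choices with cost in $[k]$ correspond exactly to the safe sets of size at most $k$. Here $M=O(k^2)$.

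For CSS we try all possible sizes, so it suffices to look for a solution with exactly $k$ vertices. We also guess one of its vertices $\rho$. A state is just a side, and $\rho$ must be in. All pairs are allowed, and there are two layers.
\begin{itemize}
\item The first has capacity $k$. Out-vertices have weight $1$ and in-vertices weight $0$. All demands are $\{0,\dots,k\}$, and an edge is active if both ends are out.
\item The second has capacity $1$, and only $\rho$ has weight $1$. The demand is $\{1\}$ for in-vertices and $\{0\}$ for out-vertices. An edge is active if both ends are in.
\end{itemize}
The first layer bounds the components of $G-S$ by $k$, and the second says that $S$ is connected. So the feasible choices of cost $k$ are exactly the connected safe sets of size $k$ that contain $\rho$. Here $M=O(k)$. Lemma~\ref{lem:dp} now gives the first half of Theorem~\ref{thm:upper}.

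\subsection*{Clique-width}

Let $T$ be a $w$-expression of the connected graph $G$. We build a graph $H$ with a node $(t,i)$ for each node $t$ of $T$ and each label $i\in[w]$. Let $V(t,i)$ be the set of vertices of $G$ that have label $i$ at $t$.

Suppose that $t'$ is a child of $t$ and that the operation at $t$ turns label $i$ into $j$, where $j=i$ unless $i$ is being relabeled. Then $(t,j)$ is the \emph{parent} of $(t',i)$. If $t$ joins the labels $i$ and $j$, then $(t,i)$ and $(t,j)$ are \emph{partners}. The edges of $H$ join each node to its parent and to its partner, so $H$ has maximum degree at most $4$. We identify a vertex of $G$ with the node $(t,i)$, where $t$ creates that vertex with label $i$. Two vertices $u,v$ are adjacent in $G$ exactly when $u\in V(a)$ and $v\in V(b)$ for some partners $a,b$.

The graph $H$ has a tree decomposition of width at most $w$. Give each node $t$ of $T$ the bag $\{t\}\times[w]$. To pass from the bag of a child $t'$ to that of $t$, repeatedly insert a node $(t,j)$ and then remove its children of the form $(t',i)$. If some node $(t,j)$ has no such child, insert it last.

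Fix $S$ and a side $\sigma$, and call the vertices of $G$ on that side \emph{$\sigma$-vertices}. A node $a$ of $H$ is
\begin{itemize}
\item \emph{$\sigma$-occupied} if $V(a)$ contains a $\sigma$-vertex, that is, if $a$ is a $\sigma$-vertex or has a $\sigma$-occupied child;
\item \emph{$\sigma$-live} if it is $\sigma$-occupied and has a $\sigma$-live parent or a $\sigma$-occupied partner;
\item \emph{$\sigma$-present} if it is $\sigma$-live or is a $\sigma$-vertex.
\end{itemize}
Let $G_\sigma$ be the subgraph of $G$ induced by the $\sigma$-vertices, and $H_\sigma$ the subgraph of $H$ induced by the $\sigma$-present nodes.

\begin{lemma}\label{lem:live}
The map $K\mapsto K\cap V(G)$ is a bijection from the components of $H_\sigma$ to those of $G_\sigma$. The component of a node $a$ of $H_\sigma$ contains all $\sigma$-vertices of $V(a)$.
\end{lemma}
\begin{proof}
If $a$ is $\sigma$-live, then $a$ or an ancestor of $a$ has a $\sigma$-occupied partner. So the $\sigma$-vertices of $V(a)$ have a common neighbor in $G_\sigma$. Hence, for every node $a$ of $H_\sigma$, these vertices form a non-empty subset of one component of $G_\sigma$. Adjacent nodes of $H_\sigma$ determine the same component: for a child and its parent the two sets are nested, and for partners they are completely joined.

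Conversely, a $\sigma$-occupied child of a $\sigma$-live node is $\sigma$-live. So each node $a$ of $H_\sigma$ is connected in $H_\sigma$ to all $\sigma$-vertices of $V(a)$. An edge of $G_\sigma$ comes from two partners that are both $\sigma$-live, so its ends are connected in $H_\sigma$.
\end{proof}

Let the state of a node record, for both sides, whether the node and each of its at most four neighbors is occupied and whether it is live. For a vertex of $G$, it also records the side. We keep only the states that obey the two recursive definitions at the node itself, and allow only pairs that agree on the bits they share. The first recursion runs upwards and the second downwards, so the sides determine all bits correctly. This takes $O(1)$ states per node. Nodes outside $V(G)$ have cost and weight $0$.

For CSS, use the same two layers as for treewidth, with $H_\OUT$ and $H_\IN$ in place of $G-S$ and $G[S]$. That is, the active edges of the two layers are those of $H_\OUT$ and of $H_\IN$. In the second layer, the demand is $\{1\}$ for in-present nodes and $\{0\}$ for all others. Correctness follows from Lemma~\ref{lem:live}, and $M=O(k)$.

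For SS, the state of a node $a$ also contains two numbers $\tau_\IN(a),\tau_\OUT(a)\in[k]$. There is a layer of capacity $k$ for each side $\sigma$. In it the $\sigma$-vertices have weight $1$, all other nodes have weight $0$, and the active edges are those of $H_\sigma$. The demand of $a$ is $\{\tau_\sigma(a)\}$ if $a$ is $\sigma$-present, and $\{0\}$ otherwise. The allowed pairs must satisfy the following conditions.
\begin{enumerate}
\item The number $\tau_\sigma$ is the same at both ends of every edge of $H_\sigma$.
\item Let $b$ be the parent of $a$. If $a$ is in-occupied, then $\tau_\IN(a)\ge\tau_\IN(b)$. If $a$ is out-occupied, then $\tau_\OUT(a)\le\tau_\OUT(b)$.
\item If $a,b$ are partners, $a$ is in-occupied and $b$ is out-occupied, then $\tau_\IN(a)\ge\tau_\OUT(b)$.
\end{enumerate}
Consider a feasible choice. By Lemma~\ref{lem:live}, for every $\sigma$-vertex $v$ the number $\tau_\sigma(v)$ is the size of its component in $G_\sigma$. An edge of $G$ between $u\in S$ and $v\notin S$ comes from partners $a,b$ with $u\in V(a)$ and $v\in V(b)$. Conditions 2 and 3 give
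\[
\tau_\IN(u)\ge\tau_\IN(a)\ge\tau_\OUT(b)\ge\tau_\OUT(v).
\]
So $S$ is safe if it is non-empty.

Conversely, let $S$ be safe with $|S|\le k$. Let $\tau_\IN(a)$ be the smallest size of a component of $G[S]$ that meets $V(a)$, and $\tau_\OUT(a)$ the largest size of a component of $G-S$ that meets $V(a)$. Use the value $1$ if there is no such component. These numbers lie in $[k]$ by Observation~\ref{obs:force}. Condition 1 and the demands hold by Lemma~\ref{lem:live}, condition 2 holds since $V(a)\subseteq V(b)$, and condition 3 holds since $S$ is safe.

There are $O(k^2)$ states per node and two layers of capacity $k$, so $M=O(k^4)$. Lemma~\ref{lem:dp} completes the proof of Theorem~\ref{thm:upper}.

\section{XNLP-completeness parameterized by pathwidth}

The class XNLP consists of the problems with parameter $w$ that a nondeterministic machine solves in time $f(w)n^{O(1)}$ and space $f(w)\log n$. For XALP the machine also has an unbounded stack. Hardness is defined by parameterized logspace reductions, and either kind of hardness implies W[$t$]-hardness for all $t$~\cite{BGNS,BGJPP}. As is customary, a path or tree decomposition is part of the input, and its width is the parameter.

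An instance of \textsc{Target Outdegree Orientation} is a simple graph with positive integer edge weights and a non-negative integer target $t_v$ for each vertex $v$, all in unary. The question is whether the edges can be oriented so that those leaving each vertex $v$ have total weight exactly $t_v$. This problem is XNLP-complete for pathwidth~\cite{BCW} and XALP-complete for treewidth~\cite{BGJPP}; see also~\cite[Theorems 3.1 and 3.2]{BHO}.

\begin{theorem}\label{thm:xnlp}
SS and CSS are XNLP-complete parameterized by pathwidth, and XALP-complete parameterized by treewidth.
\end{theorem}
\begin{proof}
For membership, take the labeling problem for SS on $H=G$, with $\tau\in[n]$ and capacity $n$. With this range it is correct for disconnected graphs too. For CSS, guess $\rho$ and add the layer that enforces connectivity. A record in the proof of Lemma~\ref{lem:dp} has $O(w\log n)$ bits, and a transition can be checked within the same space. Guess a root record with cost in $[k]$, and then guess compatible records down the decomposition. On a path decomposition, only two records are kept at a time. On a tree decomposition, the record of the second child of a join node waits on the stack.

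For hardness, take an instance of \textsc{Target Outdegree Orientation}. We may assume that the targets add up to the total edge weight, as otherwise the answer is no. It then suffices to require that each weighted outdegree is at most its target. Introduce a variable for the direction of each edge. For each vertex $v$, let $B_v$ be its weighted outdegree minus $t_v$, which is a form in these variables. The comparisons $B_v\le0$ constitute a plain system of polynomial magnitude. Its structure graph is the input graph with each edge subdivided once, together with the vertex $0$.

By Lemmas~\ref{lem:equiv} and~\ref{lem:width}, the thin graph of this system is an equivalent instance of both SS and CSS, and the width grows by at most a constant factor. The graph and its decomposition are obtained by local replacements governed by polynomially bounded counters, so they can be written in logarithmic space.
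\end{proof}

\end{document}
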